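\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rS}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Random walk above a concave floor:\\ an elementary proof of the $n^{1/3}$ correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a $C^2$ function on $[0,1]$ with $h''<0$, and let $S$ be a centred walk on $\Z$ with exponential moments and rate function $I$. Ott and Velenik proved that the probability that $S$ remains above $k\mapsto nh(k/n)$ until time $n$, and finishes on this floor, is $\exp(-n\int_0^1I(h')-\Theta(n^{1/3}))$. We give a short proof whose only probabilistic inputs are the inequalities of Kolmogorov and Berry--Esseen. It needs no local limit theorem and no estimate on bridges or excursions.

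We then give self-contained proofs of their results on the tails, moments and covariances of the conditioned walk. The tail exponent $3/2$ is obtained up to heights of order $n$.
\end{abstract}

\section{Introduction and main results}

By Mogulskii's large deviation principle~\cite{Mog76}, keeping a random walk above a macroscopic concave floor for $n$ steps has a cost that is exponential in $n$. The next order comes from the curvature, which presses the walk against the floor. For Brownian motion this effect is described by Airy functions~\cite{Gro89,FS05}, and the same scales appear for positive walks penalised by their area~\cite{HV04,ISV15}. For general lattice walks, Ott and Velenik~\cite{OV} established:
\begin{itemize}
\item a correction $e^{-\Theta(n^{1/3})}$ to the large deviation probability;
\item heights of order $n^{1/3}$ above the floor, with tail exponent $3/2$;
\item exponential decay of covariances on the time scale $n^{2/3}$.
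\end{itemize}

Our main purpose is to give an elementary proof of the first result. The difficulty lies in the lower bound, because the walk starts on the floor and has to end at one given point next to it. In~\cite{OV} this is handled by a two-parameter estimate for pinned excursions in a strip. That estimate is Lemma~7.1 of the companion paper~\cite{OVb}, where it comes after an inhomogeneous local limit theorem and a series of positivity and small-ball bounds.

None of this is needed. Since a factor $e^{-Cn^{1/3}}$ may be lost, we can prescribe $O(n^{1/3})$ steps one by one. This is enough to lift the walk to height $n^{1/3}$ at the start, and to land it exactly on its target at the end. The landing reduces to a congruence. In between, the walk only has to stay in a tube, with a free endpoint. The upper bound is one application of Jensen's inequality. The complete proof occupies Sections~\ref{sec:tilt} and~\ref{sec:main}.

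Section~\ref{sec:traj}, which is not needed for that proof, treats the other two results. The excursion estimates of~\cite{OVb} are replaced there by a single inequality, Lemma~\ref{lem:cut}, which allows the partition function to be cut at arbitrary times.

Several ingredients come from earlier work.
\begin{itemize}
\item The time-dependent Cram\'er tilt of Section~\ref{sec:tilt} is the reduction used in~\cite{OV}. The use of two independent copies to bound covariances is also taken from there.
\item Lemma~\ref{lem:tube} is the classical block argument for small deviations; see~\cite{Mog74} and~\cite[Section~3.2]{OVb}. Prescribing an initial stretch of the path is a familiar device for branching random walks with a barrier; see for instance~\cite{GHS11}.
\item Mallein~\cite{Mal15} found, by strong approximation, the exact $n^{1/3}$ rate for inhomogeneous area-tilted walks whose endpoints are not pinned to the wall. We do not use this result.
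\item Lemma~\ref{lem:start} builds on the submartingale and correlation arguments of Denisov, Sakhanenko and Wachtel~\cite{DSW18}. Lemma~\ref{lem:cut} follows the principle behind the quasi-stationarity criteria of Champagnat and Villemonais~\cite{CV23}: mass dies faster outside a large window than inside it.
\end{itemize}

\subsection{Notations and assumptions}

Let $X,X_1,X_2,\dots$ be i.i.d., $\Z$-valued, centred, irreducible and aperiodic. In particular, the differences of points in the support of $X$ generate $\Z$. Assume that $H(\gamma)=\ln E(e^{\gamma X})$ is finite near $0$, and let $(a_*,b_*)$ be the interior of the set where it is finite. Put $I(x)=\sup_\gamma(\gamma x-H(\gamma))$, $S_0=0$ and $S_k=X_1+\dots+X_k$.

Fix $a_*<a<b<b_*$ and $h\in C^2([0,1])$ with
\[
h(0)=0,\qquad h''<0,\qquad h'([0,1])\subset H'([a,b]).
\]
The additional assumption $h\ge0$ of~\cite{OV} will play no role. Define
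\[
h_n(k)=nh(k/n),\qquad
\calE_n=\bigl\{S_k\ge h_n(k)\text{ for }0\le k\le n,\ S_n=\lceil h_n(n)\rceil\bigr\}.
\]
Throughout, $n$ is large and
\[
N=n^{1/3},\qquad L=\lceil N^2\rceil .
\]
The constants $c,C\in(0,\infty)$ may change from line to line. Unless stated otherwise, they depend only on $h,a,b$ and the law of $X$.

\subsection{Results}

\subsubsection{The correction to the large deviation probability}

The main theorem is~\cite[Theorem~1.1]{OV}.

\begin{theorem}\label{thm:main}
There are $c_+\ge c_->0$ and $n_0$ such that, for all $n\ge n_0$,
\[
e^{-c_+n^{1/3}}\le e^{n\int_0^1I(h'(s))\,ds}\,P(\calE_n)\le e^{-c_-n^{1/3}}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:tilt} identifies the middle term, up to bounded factors, with a partition function $\calZ_n$. Lemmas~\ref{lem:LB} and~\ref{lem:UB} bound $\calZ_n$ from below and from above.
\end{proof}

\subsubsection{The conditioned walk}

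Write $P_n^h=P(\,\cdot\mid\calE_n)$ and $\rS_k=n^{-1/3}(S_k-h_n(k))$.

\begin{theorem}\label{thm:tails}
There are $n_0,r_0,r_1,c,C>0$ such that the following holds for $n\ge n_0$.
\begin{enumerate}
\item If $\lambda\ge1$ and $\min(k,n-k)\ge r_0\sqrt\lambda\,n^{2/3}$, then
\[
e^{-C\lambda^{3/2}}\le P_n^h(\rS_k\ge\lambda)\le Ce^{-c\lambda^{3/2}}.
\]
\item For all $\lambda\ge0$ and $0\le k\le n$, $P_n^h(\rS_k\ge\lambda)\le Ce^{-c\lambda}$.
\item If $\min(k,n-k)\ge r_1n^{2/3}$, then $c\le\Var_{P_n^h}(\rS_k)\le C$, and $c\le E_n^h(\rS_k^r)\le C_r$ for every $r\ge0$, with $C_r<\infty$ independent of $n$ and $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items are proved in Section~\ref{ssec:tails}. The second gives the upper bounds of the third, for all $k$. In particular, $E_n^h(\rS_k)+1\le\lambda_1$ for a constant $\lambda_1$. The variance and the moments are then at least $P_n^h(\rS_k\ge\lambda_1)$, and the first item applies with $r_1=r_0\sqrt{\lambda_1}$.
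\end{proof}

\begin{theorem}\label{thm:cov}
There are $n_0,c,C>0$ such that, for $n\ge n_0$ and $0\le i<j\le n$,
\[
\bigl|\Cov_{P_n^h}(\rS_i,\rS_j)\bigr|\le Ce^{-c(j-i)/n^{2/3}}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{ssec:cov}.
\end{proof}

\begin{remark}
These statements contain Theorems~1.2 and~1.3 of~\cite{OV}, with the conditioning and the range of $k$ read as in the proofs given there. In~\cite{OV}, the exponent $3/2$ is obtained for $\lambda\le n^\beta$ with $\beta<1/6$. Here $\lambda$ is limited only by the condition on $k$, and may be of order $n^{2/3}$. The last result of~\cite{OV}, on Gaussian walks above $1-|x|^p$, concerns a different setting and is not treated here.
\end{remark}

\section{Reduction to a walk in a potential}\label{sec:tilt}

\subsection{The change of measure}

Let $\delta_k=h_n(k)-h_n(k-1)$. This is a value of $h'$ on $[\frac{k-1}n,\frac kn]$, so $\delta_k=H'(\gamma_k)$ for a unique $\gamma_k\in[a,b]$. Let $Q$ be the measure under which $X_1,\dots,X_n$ are independent with
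\[
Q(X_k=x)=e^{\gamma_kx-H(\gamma_k)}P(X=x).
\]
Set $Y_k=X_k-\delta_k$ and
\[
Z_k=S_k-h_n(k)=Y_1+\dots+Y_k,\qquad z_n=\lceil h_n(n)\rceil-h_n(n),\qquad v_k=\gamma_k-\gamma_{k+1}.
\]
Then $\calE_n=\{Z\ge0,\ Z_n=z_n\}$. The partition function is
\[
\calZ_n=E_Q\Bigl[e^{-\sum_{k=1}^{n-1}v_kZ_k};\ Z\ge0,\ Z_n=z_n\Bigr].
\]

\begin{lemma}\label{lem:tilt}
There is $\alpha>0$ such that $\alpha/n\le v_k\le C/n$ for $1\le k<n$. Moreover, there is a bounded deterministic sequence $(\rho_n)$ such that, on $\calE_n$,
\[
\frac{dP}{dQ}=\exp\Bigl(-n\int_0^1I(h'(s))\,ds+\rho_n-\sum_{k=1}^{n-1}v_kZ_k\Bigr).
\]
In particular, $e^{n\int_0^1I(h')}P(\calE_n)=e^{\rho_n}\calZ_n$.
\end{lemma}
\begin{proof}
The difference $\delta_k-\delta_{k+1}=\int_{k-1}^k[h'(\frac sn)-h'(\frac{s+1}n)]\,ds$ lies between $\min|h''|/n$ and $\max|h''|/n$. As $H''$ is continuous and positive on $[a,b]$, the bounds on $v_k$ follow. Since $I(\delta_k)=\gamma_k\delta_k-H(\gamma_k)$, summation by parts gives
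\[
-\ln\frac{dP}{dQ}=\sum_{k=1}^nI(\delta_k)+\sum_{k=1}^n\gamma_kY_k
=\sum_{k=1}^nI(\delta_k)+\gamma_nZ_n+\sum_{k=1}^{n-1}v_kZ_k .
\]
On $\calE_n$, the term $\gamma_nZ_n=\gamma_nz_n$ is deterministic and bounded. Finally, $\frac1n\sum_kI(\delta_k)$ is a Riemann sum of the Lipschitz function $I\circ h'$, so it equals $\int_0^1I(h')+O(1/n)$.
\end{proof}

\subsection{Two classical bounds}

Under $Q$, the $Y_k$ are independent and centred. Since $\gamma_k\in[a,b]$, their variances $H''(\gamma_k)$ lie in a fixed interval $[\sigma_-^2,\sigma_+^2]\subset(0,\infty)$, and their moments of each order are uniformly bounded. Kolmogorov's maximal inequality reads
\begin{equation}\label{eq:K}
Q\Bigl(\max_{0\le k\le\ell}|Z_{s+k}-Z_s|>w\Bigr)\le\frac{\sigma_+^2\ell}{w^2}.
\end{equation}
By the Berry--Esseen inequality for independent summands~\cite[Chapter~V]{Pet95}, the distribution function of the standardised increment $Z_{s+\ell}-Z_s$ is within $C\ell^{-1/2}$ of the normal one. A standard normal variable exceeds $1$ with probability more than $0.15$. Hence there is $\ell_0$ such that, for either sign,
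\begin{equation}\label{eq:BE}
Q\bigl(\pm(Z_{s+\ell}-Z_s)\ge\sigma_-\sqrt\ell\,\bigr)\ge\tfrac1{10}\qquad(\ell\ge\ell_0).
\end{equation}
We write $Q_{s,x}$ for the law of the walk that starts from $x$ at time $s$ and has steps $Y_{s+1},Y_{s+2},\dots$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Lower bound}

We begin with a tube estimate with free endpoint. In this section, only a constant $\phi$ is needed.

\begin{lemma}\label{lem:tube}
Let $\ell\ge\ell_0$ and $0\le s\le t\le n$. If $|\phi(k+1)-\phi(k)|\le\sigma_-/\sqrt\ell$ for $s\le k<t$, then
\[
Q_{s,\phi(s)}\bigl(|Z_k-\phi(k)|\le20\sigma_+\sqrt\ell\ \text{ for }s\le k\le t\bigr)\ge20^{-\lceil(t-s)/\ell\rceil}.
\]
\end{lemma}
\begin{proof}
Put $w=5\sigma_+\sqrt\ell$ and cut $[s,t]$ into blocks of length $\ell$, the last one possibly shorter. In each block, we ask that $Z$ stay within $w$ of its initial value. In each full block, we also ask that its total increment be $\le-\sigma_-\sqrt\ell$ if $Z\ge\phi$ at the start of the block, and $\ge\sigma_-\sqrt\ell$ otherwise. By~\eqref{eq:K} and~\eqref{eq:BE}, each block succeeds with conditional probability at least $\frac1{10}-\frac1{25}\ge\frac1{20}$.

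Over a successful full block, $Z-\phi$ changes by an amount in $[-2w,0]$ if it was non-negative, and in $[0,2w]$ otherwise. So $|Z-\phi|\le2w$ at the start of every block, and $|Z-\phi|\le4w$ throughout.
\end{proof}

\begin{lemma}\label{lem:LB}
$\calZ_n\ge e^{-CN}$.
\end{lemma}
\begin{proof}
As $v_k\le C/n$, it suffices to show that $Q(0\le Z\le CN,\ Z_n=z_n)\ge e^{-CN}$.

The numbers $H'(a)$ and $H'(b)$ are means of non-degenerate laws with the same support as $X$. So this support contains points $d<H'(a)$ and $u>H'(b)$, and there is $\eta>0$ with
\[
d+\eta\le\delta_k\le u-\eta\qquad\text{for all }k.
\]
Thus a step $X_k=u$ raises $Z$, and a step $X_k=d$ lowers it, by at least $\eta$ and at most $u-d$.

By aperiodicity, the numbers $x-d$, with $x$ in the support, generate the finite group $\Z/(u-d)\Z$. Every class is therefore a sum of such numbers. Padding these sums with $x=d$, we find an $r$ such that every class modulo $u-d$ contains a sum of exactly $r$ points of the support. Fix one such $r$-tuple for each class. Together with $u$ and $d$, the tuples involve finitely many values, and $X_k$ takes each of them with $Q$-probability at least $c$.

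Let $m=\lceil5N/\eta\rceil$ and $t=n-m$. We build the path in three stages.

\emph{Take-off.} Prescribe steps equal to $u$ until the first time $s$ at which $Z_s\ge2N$. This takes at most $CN$ steps, so it has probability at least $e^{-CN}$. Moreover, $Z_s\le3N$.

\emph{Tube.} Ask that $|Z_k-Z_s|\le N$ for $s\le k\le t$. By Lemma~\ref{lem:tube} with $\ell=\lfloor(N/20\sigma_+)^2\rfloor$, this has probability at least $20^{-\lceil n/\ell\rceil}\ge e^{-CN}$. Now $N\le Z_t\le4N$.

\emph{Landing.} The last $m$ steps must add up to $\Sigma=\sum_{k>t}\delta_k+z_n-Z_t$. This is an integer, and by the choice of $m$,
\[
md+N\le\Sigma\le mu-N.
\]
Choose the $r$-tuple whose sum $\Sigma_0$ satisfies $\Sigma-\Sigma_0\equiv(m-r)d$ modulo $u-d$. Since $r$ and $\Sigma_0$ are bounded, $(m-r)d\le\Sigma-\Sigma_0\le(m-r)u$ for large $n$. Hence
\[
\Sigma-\Sigma_0=ju+(m-r-j)d\qquad\text{for some integer }0\le j\le m-r.
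\]
Prescribe first the $r$-tuple, then $j$ steps equal to $u$, then the steps equal to $d$. Starting from $Z_t\ge N$, the path $Z$ moves by $O(1)$, then increases, then decreases to $z_n\ge0$. It therefore stays in $[0,CN]$. Given the past, this stage has probability at least $c^m\ge e^{-CN}$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:UB}
$\calZ_n\le e^{-cN}$.
\end{lemma}
\begin{proof}
Let $m=\lfloor(n-1)/L\rfloor$, and sort the times by their residue modulo $L$. Since $v_k\ge\alpha/(LN)$, we have on $\{Z\ge0\}$
\[
\sum_{k=1}^{n-1}v_kZ_k\ge\frac1L\sum_{i=1}^L\ \sum_{j=1}^{m-1}\frac{\alpha|Z_{i+jL}|}N .
\]
By convexity of the exponential,
\[
\calZ_n\le\frac1L\sum_{i=1}^LE_Q\Bigl[\,\prod_{j=1}^{m-1}e^{-\alpha|Z_{i+jL}|/N}\Bigr].
\]
Whatever the past up to time $k$, \eqref{eq:BE} shows that $|Z_{k+L}|\ge\sigma_-N$ with conditional probability at least $\frac1{10}$. Conditioning successively, each product has expectation at most $\bigl(1-\frac1{10}(1-e^{-\alpha\sigma_-})\bigr)^{m-1}$. Since $m-1\ge N/2$, the lemma follows.
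\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorems~\ref{thm:tails} and~\ref{thm:cov}}\label{sec:traj}

We need two more facts about the steps. The first is that, for some $0<\kappa\le\alpha/2$,
\begin{equation}\label{eq:mgf}
E_Q(e^{\xi Y_k})=e^{H(\gamma_k+\xi)-H(\gamma_k)-\xi H'(\gamma_k)}\le e^{C\xi^2}\qquad(|\xi|\le\kappa).
\end{equation}
The second is Gnedenko's local limit theorem, whose uniform version is proved in Appendix~\ref{app:LLT}. Let $\Lambda_k=\Z-h_n(k)$ be the lattice carrying $Z_k$. For $\ell$ large, $x\in\Lambda_s$ and $y\in\Lambda_{s+\ell}$,
\begin{equation}\label{eq:LLT}
c_0\,\ell^{-1/2}\,\one_{\{|x-y|\le21\sigma_+\sqrt\ell\}}\le Q_{s,x}(Z_{s+\ell}=y)\le C\ell^{-1/2},
\end{equation}
with $c_0>0$. From now on, a position at time $k$ always belongs to $\Lambda_k$.

\subsection{Transfer kernels}

Set $v_0=v_1$, $v_n=v_{n-1}$, $A_{s,t}=\frac12\sum_{k=s+1}^t(v_{k-1}Z_{k-1}+v_kZ_k)$ and
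\[
K_{s,t}(x,y)=E_{Q_{s,x}}\bigl[e^{-A_{s,t}};\ Z_s,\dots,Z_t\ge0,\ Z_t=y\bigr].
\]
These kernels compose, and their row sums are at most $1$. Define
\[
F_k(x)=K_{0,k}(0,x),\qquad G_k(x)=K_{k,n}(x,z_n),\qquad\Xi=K_{0,n}(0,z_n).
\]
We regard $F_k$, $G_k$ and $K_{s,t}(x,\cdot)$ as measures, and write $|F_k|$, $|G_k|$ for total masses. By Lemma~\ref{lem:tilt}, for $t_0<\dots<t_m$,
\begin{equation}\label{eq:law}
P_n^h(Z_{t_0}=x_0,\dots,Z_{t_m}=x_m)=\frac1\Xi\,F_{t_0}(x_0)\prod_{l=1}^mK_{t_{l-1},t_l}(x_{l-1},x_l)\;G_{t_m}(x_m).
\end{equation}
Reversing time transposes the kernels and exchanges $F$ and $G$. The reversed steps $-Y_{n+1-k}$ obey the same bounds as the $Y_k$, and the reversed walk starts at $z_n\in[0,1)$. Our arguments for $F$ allow any starting point in $[0,1)$, so they also apply to $G$.

We first pin the endpoint in the tube estimate.

\begin{lemma}\label{lem:pinned}
There are $B$ and $\ell_1$ with the following property. If, in Lemma~\ref{lem:tube}, $t-s\ge\ell\ge\ell_1$, $\phi(s)=x\in\Lambda_s$ and $\phi(t)=y\in\Lambda_t$, then
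\[
Q_{s,x}\bigl(|Z-\phi|\le B\sqrt\ell\ \text{ on }[s,t],\ Z_t=y\bigr)\ge c\,\ell^{-1/2}\,20^{-(t-s)/\ell}.
\]
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:tube} up to time $t'=t-\ell$. Then $|Z_{t'}-y|\le21\sigma_+\sqrt\ell$, so $Z_t=y$ has conditional probability at least $c_0\ell^{-1/2}$. Split $[t',t]$ into two halves. Consider the event that $Z_t=y$ and that $Z$ oscillates by more than $B'\sqrt\ell$ on a given half. Applying~\eqref{eq:K} to that half and~\eqref{eq:LLT} to the other, we see that it has conditional probability at most $C(B')^{-2}\ell^{-1/2}$. Take $B'$ so large that this is at most $\frac14c_0\ell^{-1/2}$, and put $B=B'+21\sigma_+$.
\end{proof}

For $R\ge2$, define the window $J_R=[N/R,RN]$. It contains at least $N$ points of each $\Lambda_k$.

\begin{lemma}\label{lem:kernel}
Let $R\ge2$, $n\ge n_0(R)$ and $t-s\ge L$. There are $C_1$, independent of $R$, and $c_R\in(0,1]$ such that
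\begin{align}
K_{s,t}(x,y)&\le C_1/N,\label{eq:sup}\\
K_{s,t}\bigl(x,[\lambda N,\infty)\bigr)&\le e^{C_1\theta^3-\kappa\theta\lambda}&&\text{if }t-s=\theta L,\ \lambda\ge0,\label{eq:high}\\
K_{s,t}(x,J_R^c)&\le C_1/R&&\text{if }t-s=L,\label{eq:out}\\
K_{s,t}(x,y)&\ge c_R\,e^{-C_1(t-s)/L}/N&&\text{if }x,y\in J_R.\label{eq:inf}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from~\eqref{eq:LLT}. For the second, a non-negative path satisfies
\[
\frac\kappa n(t-s)Z_t-A_{s,t}\le\frac\kappa n\sum_{k=s+1}^t(Z_t-Z_k)=\frac\kappa n\sum_{k=s+1}^t(k-s-1)Y_k .
\]
By~\eqref{eq:mgf}, $\sum_yK_{s,t}(x,y)e^{\kappa(t-s)y/n}\le e^{C(t-s)^3/n^2}$, and~\eqref{eq:high} is Markov's inequality. To get~\eqref{eq:out}, use~\eqref{eq:sup} below $N/R$ and~\eqref{eq:high} above $RN$.

For~\eqref{eq:inf}, suppose first that $t-s\le2L$. Apply Lemma~\ref{lem:pinned} with $\phi$ affine and $\ell=\lfloor\epsilon N^2\rfloor$. Here $\epsilon=\epsilon(R)$ is so small that $R/N\le\sigma_-/\sqrt\ell$ and $B\sqrt\ell\le N/R$. The paths in the tube stay in $[0,2RN]$, so $A_{s,t}\le CR$. Thus $K_{s,t}(x,y)\ge c'_R/N$ for some $c_R'>0$. If $t-s>2L$, cut $[s,t]$ into $m=\lfloor(t-s)/L\rfloor$ blocks with lengths in $[L,2L]$, and restrict the intermediate positions to $J_2$. This gives $K_{s,t}(x,y)\ge(c'_R)^2(c'_2)^{m-2}/N$.
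\end{proof}

\subsection{Cutting the partition function}

We show that a fixed fraction of the mass of $F_s$ lies in a window. The first block is treated separately.

\begin{lemma}\label{lem:start}
There is $R_0\ge2$ such that, for $L\le t\le2L$, $k\le t$ and $\lambda\ge1$,
\[
|F_t|\le CF_t(J_{R_0}),\qquad F_k\bigl([\lambda N,\infty)\bigr)\le Ce^{-\lambda}|F_t|.
\]
\end{lemma}
\begin{proof}
We work under $Q$, with $Z_0\in[0,1)$. Let $\tau$ be the first time at which $Z<0$. Put $p_k=Q(\tau>k)$ and $M_k=Z_k\one_{\{\tau>k\}}$. Then $M$ is a non-negative submartingale. Let $\mu=E_Q(M_t)$.

For $D=Z_k-Z_0$, H\"older's inequality gives
\[
E_Q(Z_k^+)\ge\tfrac12E_Q|D|\ge\tfrac12E_Q(D^2)^{3/2}E_Q(D^4)^{-1/2}\ge c\sqrt k .
\]
Both $Z_k^+$ and $\one_{\{\tau>k\}}$ are non-decreasing functions of the independent steps, so they are positively correlated by Harris' inequality~\cite{Har60}. Hence $\mu\ge E_Q(M_k)\ge c\sqrt k\,p_k$ for $1\le k\le t$. Also $\mu\ge E_Q(Z_1^+)\ge c\,p_0$. Therefore
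\begin{equation}\label{eq:surv}
p_t\le C\mu/N,\qquad\sum_{k<t}p_k\le C\mu N.
\end{equation}
Let $\psi(x)=\cosh(x/N)-1\ge0$. By~\eqref{eq:mgf},
\[
E_Q\psi(M_{k+1})\le E_Q\bigl[\psi(Z_k+Y_{k+1});\tau>k\bigr]\le e^{C/N^2}E_Q\psi(M_k)+CN^{-2}p_k .
\]
Iterating from $\psi(M_0)\le N^{-2}p_0$ and using~\eqref{eq:surv}, we get
\begin{equation}\label{eq:cosh}
E_Q\psi(M_k)\le C\mu/N\qquad(k\le t).
\end{equation}
In particular, $E_Q(M_t^2)\le C\mu N$. By Doob's $L^2$ inequality, the same bound holds for $M^*=\max_{k\le t}M_k$. With $\mathcal G=\{M_t\ge N/R,\ M^*\le RN\}$, it follows that
\[
\mu\le\frac NR\,p_t+\frac{E_Q[(M^*)^2]}{RN}+RN\,Q(\mathcal G)\le\frac{C\mu}R+RN\,Q(\mathcal G).
\]
So $Q(\mathcal G)\ge c\mu/N$ for a large fixed $R=R_0$. Since $A_{0,t}\le CR_0$ on $\mathcal G$, we obtain $F_t(J_{R_0})\ge c\mu/N$. It remains to note that $|F_t|\le p_t\le C\mu/N$ and that, by~\eqref{eq:cosh}, $F_k([\lambda N,\infty))\le Q(M_k\ge\lambda N)\le Ce^{-\lambda}\mu/N$.
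\end{proof}

\begin{lemma}\label{lem:cut}
There is $R_1\ge2$ such that $F_s(J_{R_1})\ge c|F_s|$ for $s\ge L$, and $G_t(J_{R_1})\ge c|G_t|$ for $t\le n-L$. If in addition $t-s\ge L$, then
\begin{equation}\label{eq:cut}
e^{-C(t-s)/L}\,\frac{|F_s|\,|G_t|}N\le\Xi\le C\,\frac{|F_s|\,|G_t|}N .
\end{equation}
\end{lemma}
\begin{proof}
Fix $R=R_1\ge R_0$ with $C_1e^{C_1}/R\le\frac12$. Write $s=s_0+jL$ with $L\le s_0<2L$, and set $f_i=|F_{s_0+iL}|$ and $g_i=F_{s_0+iL}(J_R)$. Lemma~\ref{lem:start}, \eqref{eq:out} and~\eqref{eq:inf} give respectively
\[
f_0\le Cg_0,\qquad f_i\le g_i+\frac{C_1}Rf_{i-1},\qquad g_i\le c_R^{-1}e^{C_1(j-i)}g_j\quad(i\le j).
\]
Hence
\[
f_j\le C\sum_{i=0}^j\Bigl(\frac{C_1}R\Bigr)^{j-i}g_i\le\frac{2C}{c_R}\,g_j .
\]
This is the claim for $F$, and time reversal gives the one for $G$. Finally, write $\Xi=\sum_{x,y}F_s(x)K_{s,t}(x,y)G_t(y)$. The upper bound follows from~\eqref{eq:sup}. The lower bound follows from~\eqref{eq:inf}, after restricting $x$ and $y$ to $J_{R_1}$.
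\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}\label{ssec:tails}

We may assume $\lambda\ge1$, and we take $r_0\ge6$.

\medskip
\textbf{Upper bounds.} Let $\theta\ge1$ be an integer and $(\theta+1)L\le k\le n-2L$. Apply~\eqref{eq:law} at the times $s=k-\theta L$, $k$ and $t=k+L$. By~\eqref{eq:high}, \eqref{eq:sup} and~\eqref{eq:cut},
\[
P_n^h(\rS_k\ge\lambda)\le\frac1\Xi\,|F_s|\;e^{C_1\theta^3-\kappa\theta\lambda}\;\frac{C_1}N\,|G_t|\le e^{C\theta^3-\kappa\theta\lambda}.
\]
Taking $\theta=\lceil\epsilon\sqrt\lambda\,\rceil$, with $\epsilon\le1$ a small constant, gives the upper bound in the first item. Taking $\theta=1$ gives the second item for $2L\le k\le n-2L$. If $k\le2L$, then Lemma~\ref{lem:start}, \eqref{eq:sup} and~\eqref{eq:cut} yield
\[
P_n^h(\rS_k\ge\lambda)\le\frac1\Xi\,Ce^{-\lambda}|F_{2L}|\;\frac{C_1}N\,|G_{3L}|\le Ce^{-\lambda}.
\]
The case $k\ge n-2L$ is symmetric.

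\medskip
\textbf{Lower bound.} Let $\theta=\lceil\sqrt\lambda\,\rceil$, $s=k-\theta L$, $t=k+\theta L$ and $x,y\in J_{R_1}$. Let $\phi$ interpolate linearly between $(s,x)$, $(k,(\lambda+R_1)N)$ and $(t,y)$. Its slopes are at most $(1+R_1)\sqrt\lambda/N$ in absolute value.

Take $\ell=\lfloor\epsilon N^2/\lambda\rfloor$, with $\epsilon\le1$ a constant so small that these slopes are at most $\sigma_-/\sqrt\ell$ and that $B\sqrt\ell\le N/R_1$. The condition on $k$ forces $N^2/\lambda\ge4r_0^2$. So $\ell\ge\ell_1$ once $r_0$ is large, and Lemma~\ref{lem:pinned} applies.

The paths in the tube are non-negative and satisfy $Z_k\ge\lambda N$ and $A_{s,t}\le C\lambda^{3/2}$. Moreover, $(t-s)/\ell\le C\lambda^{3/2}$ and $\ell^{-1/2}\ge1/N$. These paths thus contribute at least $e^{-C\lambda^{3/2}}/N$ to $K_{s,t}(x,y)$. Summing over $x,y$ and using Lemma~\ref{lem:cut},
\[
P_n^h(\rS_k\ge\lambda)\ge\frac{F_s(J_{R_1})\,G_t(J_{R_1})}{N\,\Xi}\,e^{-C\lambda^{3/2}}\ge e^{-C'\lambda^{3/2}}.\tag*{$\square$}
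\]

\subsection{Proof of Theorem~\ref{thm:cov}}\label{ssec:cov}

Let $m=\lfloor(j-i)/L\rfloor-2$. The moments of $\rS_k$ are bounded uniformly in $k$, so we may assume $m\ge2$. Put $t_l=i+(l+1)L$ for $0\le l\le m$, so that $L\le t_0$ and $t_m\le j-L$.

\medskip
\textbf{The walk is mostly in a window.} Let $D\subset\{1,\dots,m-1\}$. In~\eqref{eq:law}, use~\eqref{eq:sup} for the last block, \eqref{eq:out} for the blocks ending at a time $t_l$ with $l\in D$, and the bound $1$ on the row sums for the others. By~\eqref{eq:cut},
\[
P_n^h(Z_{t_l}\notin J_R\text{ for all }l\in D)\le e^{Cm}(C_1/R)^{|D|},
\]
where $C$ does not depend on $R$. Fix $R>C_1$ so large that $2e^{C}(C_1/R)^{1/8}\le e^{-1}$. By a union bound, with probability at least $1-e^{-m}$, fewer than $m/8$ of the positions $Z_{t_1},\dots,Z_{t_{m-1}}$ lie outside $J_R$.

Let $Z,Z'$ be independent with law $P_n^h$, and write $\mathbb E$ for their joint expectation. Call the block $[t_{l-1},t_l]$ \emph{good} if both copies lie in $J_R$ at both of its ends. By the above, the number $\Gamma$ of good blocks is at least $m/2-2$ with probability at least $1-2e^{-m}$.

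\medskip
\textbf{Each good block decouples.} Write $K_l=K_{t_{l-1},t_l}$ and $\epsilon=c_Re^{-C_1}$. Set $\chi_l=0$ if the $l$-th block is not good, and otherwise
\[
\chi_l=\frac{(\epsilon/N)^2}{K_l(Z_{t_{l-1}},Z_{t_l})\,K_l(Z'_{t_{l-1}},Z'_{t_l})}.
\]
By~\eqref{eq:sup} and~\eqref{eq:inf}, $c\le\chi_l\le1$ on good blocks. With $\Delta_k=\rS_k-\rS'_k$, we claim that
\[
\mathbb E\Bigl[\Delta_i\Delta_j\,\chi_l\prod_{l'<l}(1-\chi_{l'})\Bigr]=0\qquad(1\le l\le m).
\]
Indeed, expand the expectation with~\eqref{eq:law} at the times $i,t_0,\dots,t_m,j$. The factor $\chi_l$ replaces the two kernels $K_l$ by a constant times the indicator that the block is good. The sum then splits into a factor involving the times up to $t_{l-1}$ and a factor involving the times from $t_l$ on. The first factor changes sign when the two copies are exchanged, so it vanishes.

Summing over $l$, we obtain
\[
2\,\Cov_{P_n^h}(\rS_i,\rS_j)=\mathbb E[\Delta_i\Delta_j]=\mathbb E\Bigl[\Delta_i\Delta_j\prod_{l=1}^m(1-\chi_l)\Bigr].
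\]
By H\"older's inequality, the absolute value of the right-hand side is at most
\[
\mathbb E[\Delta_i^4]^{1/4}\,\mathbb E[\Delta_j^4]^{1/4}\,\mathbb E\bigl[(1-c)^{2\Gamma}\bigr]^{1/2}\le Ce^{-c'm}.\tag*{$\square$}
\]

\appendix
\section{The local limit theorem}\label{app:LLT}

We recall the standard proof of~\eqref{eq:LLT}, to make its uniformity visible. It is used only in Section~\ref{sec:traj}.

Choose a finite subset $T$ of the support of $X$ whose differences generate $\Z$. Since $Q(X_k=x)\ge c$ for $x\in T$, we have for $|\xi|\le\pi$
\[
1-|E_Q(e^{\mathrm i\xi Y_k})|^2\ge c^2\sum_{x,x'\in T}\bigl(1-\cos(\xi(x-x'))\bigr)\ge c'\xi^2 .
\]
The last inequality holds because the sum vanishes only at $\xi=0$, where its second derivative is positive. Let $D=Z_{s+\ell}-Z_s$ have variance $V\in[\sigma_-^2\ell,\sigma_+^2\ell]$. For $z\in\Lambda_{s+\ell}-\Lambda_s$, Fourier inversion gives
\[
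\sqrt V\,Q(D=z)=\frac1{2\pi}\int_{|\xi|\le\pi\sqrt V}e^{-\mathrm i\xi z/\sqrt V}\,E_Q\bigl(e^{\mathrm i\xi D/\sqrt V}\bigr)\,d\xi .
\]
The expectation is at most $e^{-c\xi^2}$ in modulus. For bounded $\xi$, it equals $e^{-\xi^2/2}+O(\ell^{-1/2})$, by Taylor's formula and the uniform bound on third moments. Therefore
\[
\sqrt V\,Q(D=z)-(2\pi)^{-1/2}e^{-z^2/2V}\longrightarrow0\qquad(\ell\to\infty),
\]
uniformly in $n$, $s$ and $z$. Both bounds in~\eqref{eq:LLT} follow.

\end{document}
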